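\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aop}{{A^{\mathrm{op}}}}
\newcommand{\Ae}{{A^{\mathrm{e}}}}
\newcommand{\umod}{U\mbox{-}\mathbf{Mod}}
\newcommand{\wto}{\rightsquigarrow}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\gve}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
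\newcommand{\bw}{\mathbf{w}}
\newcommand{\stars}{\begin{center}* \ \, * \ \, *\end{center}}

\begin{document}

\title{Gerstenhaber algebras from centres via an exchange relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Fiorenza and Kowalzig, the bar cochains of a left
bialgebroid form an operad with multiplication whenever their coefficients
are a commuting pair of braided (co)commutative (co)monoids in the weak
centres of its module category. Their cohomology is therefore a Gerstenhaber
algebra. We give a short and complete proof. Each cochain defines an
insertion operator on comodules, and these operators obey one exchange
relation, which follows from naturality and the hexagon axioms. Three
instances of this relation give both associativity laws of the operad, with
no computation in Sweedler notation. The operad turns out to be a suboperad
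of an endomorphism operad.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Since Gerstenhaber's work on Hochschild cohomology \cite{Ger}, it has become
clear that the self-extensions of a monoidal unit carry, in great generality,
a graded commutative product and a compatible graded Lie bracket; see
\cite{LowVdB, VolWit}. Fiorenza and Kowalzig \cite{FioKow} conjectured that
the two copies of the unit can be replaced by a suitable comonoid $X$ and a
suitable monoid $Z$ from the weak centres of the category. For modules over a
bialgebroid they obtained the following result, which is the subject of this
note.

\begin{theorem*}[Theorem \ref{main}]
Over a left bialgebroid $(U,A)$, consider a commuting pair $(X,Z)$ made of a
braided cocommutative comonoid $X$ in the right weak centre of $\umod$ and a
braided commutative monoid $Z$ in the left weak centre. Then
$\Hom_U(\mathrm{Bar}_\bullet(U,X),Z)$ is the cochain complex of an operad
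with multiplication, and so its cohomology is a Gerstenhaber algebra.
\end{theorem*}

No flatness, finiteness, antipode, or invertibility of the braidings is
assumed, and the operad we obtain is exactly that of \cite{FioKow}. The
cohomology in question is $\Ext^\bullet_U(X,Z)$ if $U$ and $X$ are projective
as right $A$-modules. The condition on $X$ is not displayed in the theorem of
\cite[\S2.7]{FioKow}, although \S2.1 of {\em op.~cit.}\ works with extensions
of $A$-projective modules. It concerns only the identification with $\Ext$,
for which it cannot be omitted, see \S\ref{nonproj}.

The difficulty in the theorem is the associativity of the partial
compositions. In \cite{FioKow}, one of the two associativity laws is checked
by expanding both sides over several pages, and the other is left to the
reader. For Hochschild cochains there is nothing to check, because the value
of one cochain can be fed directly into another. We restore this situation.

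Let $T=U\otimes_\Aop-$, so that a $q$-cochain is a map $\psi\colon T^qX\to Z$.
To $\psi$ and any right $X$-comodule $P$ we attach an {\em insertion operator}
\[
\hat\psi_P\colon T^qP\to TP\otimes_AZ .
\]
The exchange relation (Lemma \ref{exchange}) says that $\hat\psi$ commutes,
up to the braiding of $Z$, with every colinear map
$f\colon P\to Q\otimes_AN$, where $N$ is an {\em arbitrary} $U$-module. The
freedom in $N$ lets us use it three times. Taking for $f$ the coaction
($N=X$) shows that insertion operators are themselves colinear. We may
therefore take for $f$ another insertion operator ($N=Z$), which gives the
law for two insertions side by side. Taking for $f$ a canonical map
$P\to X\otimes_ATP$ ($N=TP$) gives the law for nested insertions.

Beyond the basic facts on bialgebroids, the only result we quote is the
classical one, also used in \cite{FioKow}, that the cohomology of an operad
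with multiplication is a Gerstenhaber algebra.

\stars

Turning a cochain into an operator with values in $U$ is an old idea. For a
Hopf algebra and trivial coefficients, it underlies the embedding into the
Hochschild complex of Farinati and Solotar \cite{FarSol}, treated operadically
by Menichi \cite{Men}. For bialgebroids and $X=Z=A$, our $\hat\psi$ amounts to
the map $D_\psi$ of Kowalzig and Kr\"ahmer \cite{KowKra}. The case $X=A$ of
the theorem was proven by direct computation in \cite{Kow}. For finite tensor
categories, Schweigert and Woike \cite{SchWoi} obtain $E_2$-algebras from
braided commutative algebras in the centre by the homotopy theory of braided
operads. Colinearity conditions that force operadic associativity occur in
Brzezi\'nski's work on entwining structures \cite{Brz} and in that of Balodi,
Banerjee, and Kour on Davydov-Yetter cochains \cite{BalBanKou}. There they cut
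out a subcomplex, whereas here they hold for every cochain.

The language of \S\ref{arrows} is borrowed as well. It is dual to the
description of strong functors by graded morphisms, see \cite{Woo, McDUus},
and the passage from bialgebroids to monads goes back to Szlach\'anyi
\cite{Szl}. What this note adds is the exchange relation and the derivation
of the theorem from it.

\stars

We work over an arbitrary commutative ring $k$ and fix $(U,A)$, $X$, and $Z$
as in the theorem. The symbol $\otimes$ always means $\otimes_A$, associativity
and unit constraints are suppressed, and an object also denotes its identity
map. We write $(Z,\mu,\iota)$ for the monoid, $(X,\Delta,\gve)$ for the
comonoid, and
\[
\sigma_N\colon Z\otimes N\to N\otimes Z,\qquad
\tau_N\colon N\otimes X\to X\otimes N
\]
for their braidings with $N\in\umod$. The hypotheses on these maps are spelled
out as Eqs.~\eqref{hexs}--\eqref{comm} in Appendix \ref{app}.

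\section{Operations on weighted arrows}\label{arrows}

In this section we set up a notation for maps that produce an additional
tensor factor, and we record how the free module functor acts on them.

\subsection{Free modules}
For a right $A$-module $M$, let $TM:=U\otimes_\Aop M$ be the induced left
$U$-module. Its elements are sums of pairs $(u,m)$, with
$(u\,t(a),m)=(u,ma)$. Every $U$-module is a right $A$-module, so $T$ can be
iterated. Let $\eta\colon M\to TM$ be the map $m\mapsto(1,m)$.

A right $A$-linear map $g$ from $M$ to a $U$-module $N$ has a unique
$U$-linear extension $g^\sharp\colon TM\to N$ with $g^\sharp\circ\eta=g$,
namely $g^\sharp(u,m)=u\,g(m)$. In particular, $\eta^\sharp=\id_{TM}$, and
$L:=\id_N^\sharp\colon TN\to N$ is the action. By uniqueness,
\begin{equation}\label{sharp}
h\circ g^\sharp=(h\circ g)^\sharp\qquad\text{if $h$ is $U$-linear.}
\end{equation}

\subsection{Weighted arrows}

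\begin{definition}
Let $M,M'$ be right $A$-modules and $N$ a left $U$-module. An {\em arrow
$f\colon M\wto M'$ of weight $N$} is a right $A$-linear map
$f\colon M\to M'\otimes N$. If $g\colon M'\wto M''$ has weight $N'$ and
$h\colon N\to N''$ is $U$-linear, put
\[
\begin{array}{r@{\ }c@{\ }l@{\qquad}l}
g\diamond f&:=&(g\otimes N)\circ f\colon M\wto M'',
 &\text{of weight }N'\otimes N,\\[2pt]
h_*f&:=&(M'\otimes h)\circ f\colon M\wto M',
 &\text{of weight }N'',\\[2pt]
Tf&:=&\big((\eta\otimes N)\circ f\big)^\sharp\colon TM\wto TM',
 &\text{of weight }N.
\end{array}
\]
\end{definition}

The composition $\diamond$ is associative, and
$(h'_*g)\diamond(h_*f)=(h'\otimes h)_*(g\diamond f)$. Arrows of weight $A$ are
ordinary maps, on which $T$ has its usual meaning. An arrow $M\wto A$ of
weight $N$ is a map $M\to N$, on which $h_*$ is composition with $h$. Note
that $Tf\colon TM\to TM'\otimes N$ is always $U$-linear.

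\begin{lemma}\label{functor}
For $f,g,h$ as above, and any right $A$-linear map $b$ from $M'$ to a
$U$-module, one has
\begin{gather}
T(g\diamond f)=Tg\diamond Tf,\qquad T(h_*f)=h_*Tf,\label{Tfun}\\
(b^\sharp\otimes N)\circ Tf=\big((b\otimes N)\circ f\big)^\sharp.\label{Tsharp}
\end{gather}
\end{lemma}

\begin{proof}
In each identity both sides are $U$-linear, so it suffices to precompose with
$\eta$. Both sides then become $(\eta\otimes N'\otimes N)\circ(g\diamond f)$
in the first case, $(\eta\otimes h)\circ f$ in the second, and
$(b\otimes N)\circ f$ in the third.
\end{proof}

Two arrows of weight $Z$ have the Kleisli composite
$g\star f:=\mu_*(g\diamond f)$, again of weight $Z$. As $Z$ is a monoid in
$\umod$, the operation $\star$ is associative and satisfies
\begin{equation}\label{kleisli}
T(g\star f)=Tg\star Tf,\qquad
g\star\iota_*b=g\circ b,\qquad
\iota_*b\star f=(b\otimes Z)\circ f,
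\end{equation}
where $b$ is an ordinary map.

\subsection{Colinear arrows}
A {\em comodule} is a right $A$-module $P$ with an arrow
$\rho_P\colon P\wto P$ of weight $X$ such that
$\rho_P\diamond\rho_P=\Delta_*\rho_P$ and $\gve_*\rho_P=\id_P$. An example is
$X$ itself, with $\rho_X=\Delta$.

\begin{definition}
An arrow $f\colon P\wto Q$ of weight $N$ between comodules is {\em colinear}
if
\begin{equation}\label{colinear}
\rho_Q\diamond f=(\tau_N)_*(f\diamond\rho_P).
\end{equation}
\end{definition}

By \eqref{Tfun}, if $P$ is a comodule then so is $TP$, with
$\rho_{TP}:=T\rho_P$, and $T$ sends colinear arrows to colinear arrows. We
cannot braid $X$ past $P$, which need not be a $U$-module, but we can braid it
past $TP$. This gives an arrow
\[
\lambda_P:=\tau_{TP}\circ(\eta\otimes X)\circ\rho_P\colon P\wto X
\qquad\text{of weight }TP .
\]

\begin{lemma}\label{lambda}
For every comodule $P$, the arrows $\rho_P$ and $\lambda_P$ are colinear.
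Moreover, every colinear arrow $f\colon P\wto Q$ satisfies
\begin{equation}\label{lambdanat}
\lambda_Q\diamond f=(Tf)_*\lambda_P .
\end{equation}
\end{lemma}

\begin{proof}
The coaction is colinear because $\rho_P\diamond\rho_P=\Delta_*\rho_P$ and
$\tau_X\circ\Delta=\Delta$. By \eqref{centX} and coassociativity,
\begin{align*}
\rho_X\diamond\lambda_P
&=(X\otimes\tau_{TP})\circ(\tau_{TP}\otimes X)\circ(\eta\otimes\Delta)\circ\rho_P\\
&=(X\otimes\tau_{TP})\circ(\lambda_P\otimes X)\circ\rho_P
=(\tau_{TP})_*(\lambda_P\diamond\rho_P),
\end{align*}
so $\lambda_P$ is colinear. Finally, let $f$ have weight $N$. Using
\eqref{colinear} with the hexagon \eqref{hext}, then the definition of $Tf$,
and then the naturality of $\tau$ for the $U$-linear map $Tf$, we find
\begin{align*}
\lambda_Q\diamond f
&=\tau_{TQ\otimes N}\circ(\eta\otimes N\otimes X)\circ(f\otimes X)\circ\rho_P\\
&=\tau_{TQ\otimes N}\circ(Tf\otimes X)\circ(\eta\otimes X)\circ\rho_P
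=(X\otimes Tf)\circ\lambda_P. \qedhere
\end{align*}
\end{proof}

\section{An operad from the bar resolution}

We now introduce the insertion operators, prove the exchange relation, and
deduce the operad axioms from it.

\subsection{The cochain complex}
The bar resolution of $X$ is $\mathrm{Bar}_n(U,X)=T^{n+1}X$, with differential
$d=\sum_{i=0}^n(-1)^iT^iL$. By means of $\phi\mapsto\phi^\sharp$ we identify
\[
\cO(n):=\Hom_\Aop(T^nX,Z)\simeq\Hom_U(\mathrm{Bar}_n(U,X),Z).
\]
The coboundary of $\phi\in\cO(p)$ then reads
\begin{equation}\label{delta}
\delta\phi=\phi^\sharp\circ d\circ\eta
=\phi^\sharp+\sum_{i=1}^{p+1}(-1)^i\,\phi\circ T^{i-1}L .
\end{equation}
We regard the elements of $\cO(n)$ as arrows $T^nX\wto A$ of weight $Z$.

\subsection{The exchange relation}
For $\psi\in\cO(q)$, $q\geq0$, and a comodule $P$, the composite
$\psi\diamond T^q\lambda_P$ is a map $T^qP\to Z\otimes TP$.

\begin{definition}
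The {\em insertion operator} of $\psi$ at $P$ is the arrow
\[
\hat\psi_P:=\sigma_{TP}\circ(\psi\diamond T^q\lambda_P)\colon T^qP\wto TP
\qquad\text{of weight }Z .
\]
For $P=T^nX$ we denote it by $\hat\psi_n$.
\end{definition}

\begin{lemma}[Exchange relation]\label{exchange}
For every $\psi\in\cO(q)$ and every colinear arrow $f\colon P\wto Q$, of any
weight $N$,
\begin{equation}\label{exch}
Tf\diamond\hat\psi_P=(\sigma_N)_*\big(\hat\psi_Q\diamond T^qf\big).
\end{equation}
\end{lemma}

\begin{proof}
With \eqref{Tfun} in mind, apply in turn the hexagon \eqref{hexs},
Eq.~\eqref{lambdanat}, and the naturality of $\sigma$ for the $U$-linear map
$Tf$:
\begin{align*}
(\sigma_N)_*\big(\hat\psi_Q\diamond T^qf\big)
&=\sigma_{TQ\otimes N}\circ\big(\psi\diamond T^q(\lambda_Q\diamond f)\big)\\
&=\sigma_{TQ\otimes N}\circ(Z\otimes Tf)\circ(\psi\diamond T^q\lambda_P)\\
&=(Tf\otimes Z)\circ\hat\psi_P. \qedhere
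\end{align*}
\end{proof}

\begin{cor}\label{natural}
Each $\hat\psi_P$ is colinear, and every colinear arrow $f\colon P\wto Q$ of
weight $Z$ satisfies
\begin{equation}\label{nat}
Tf\star\hat\psi_P=\hat\psi_Q\star T^qf .
\end{equation}
\end{cor}

\begin{proof}
By Lemma \ref{lambda} we may take $f=\rho_P$ in \eqref{exch}. Since
$\sigma_X=\tau_Z$, the result is the condition \eqref{colinear} for
$\hat\psi_P$. For the second claim, apply $\mu_*$ to \eqref{exch} and use
$\mu\circ\sigma_Z=\mu$.
\end{proof}

\subsection{The operadic composition}
For $\phi\in\cO(p)$, $\psi\in\cO(q)$, and $1\leq i\leq p$, define
\begin{equation}\label{comp}
\phi\circ_i\psi:=\phi\star T^{i-1}\hat\psi_{p-i}\ \in\ \cO(p+q-1).
\end{equation}
This is $k$-bilinear in $\phi$ and $\psi$.

\begin{lemma}\label{hatcomp}
For $\psi\in\cO(q)$, $\chi\in\cO(r)$, $1\leq j\leq q$, and any comodule $P$,
\[
\widehat{(\psi\circ_j\chi)}_P=\hat\psi_P\star T^{j-1}\hat\chi_{T^{q-j}P}.
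\]
\end{lemma}

\begin{proof}
The arrow $T^{q-j}\lambda_P\colon T^{q-j}P\wto T^{q-j}X$ of weight $TP$ is
colinear by Lemma \ref{lambda}. Write down \eqref{exch} for this arrow and the
cochain $\chi$, and apply $\psi\diamond T^{j-1}(-)$. This gives
\[
\psi\diamond T^q\lambda_P\diamond T^{j-1}\hat\chi_{T^{q-j}P}
=(Z\otimes\sigma_{TP})\circ
\big(\psi\diamond T^{j-1}\hat\chi_{q-j}\diamond T^{q+r-1}\lambda_P\big)
\]
as maps into $Z\otimes TP\otimes Z$. Now compose with
$(TP\otimes\mu)\circ(\sigma_{TP}\otimes Z)$. The left hand side becomes
$\hat\psi_P\star T^{j-1}\hat\chi_{T^{q-j}P}$. By \eqref{centZ}, the right hand
side becomes
$\sigma_{TP}\circ\big((\psi\circ_j\chi)\diamond T^{q+r-1}\lambda_P\big)$,
which is the insertion operator of $\psi\circ_j\chi$.
\end{proof}

\begin{prop}\label{assoc}
The compositions \eqref{comp} satisfy the associativity laws \eqref{nested}
and \eqref{parallel}.
\end{prop}

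\begin{proof}
Let $\phi,\psi,\chi$ have degrees $p,q,r$. For $1\leq i\leq p$ and
$1\leq j\leq q$, Eq.~\eqref{kleisli} and Lemma \ref{hatcomp} with
$P=T^{p-i}X$ give
\[
(\phi\circ_i\psi)\circ_{i+j-1}\chi
=\phi\star T^{i-1}\big(\hat\psi_{p-i}\star T^{j-1}\hat\chi_{p+q-i-j}\big)
=\phi\circ_i(\psi\circ_j\chi).
\]
For $1\leq j<i\leq p$, the arrow
$f:=T^{i-j-1}\hat\psi_{p-i}\colon T^{p+q-j-1}X\wto T^{p-j}X$ is colinear by
Corollary \ref{natural}. Hence, by \eqref{nat},
\begin{align*}
(\phi\circ_i\psi)\circ_j\chi
&=\phi\star T^{j-1}\big(Tf\star\hat\chi_{p+q-j-1}\big)
=\phi\star T^{j-1}\big(\hat\chi_{p-j}\star T^rf\big)\\
&=(\phi\circ_j\chi)\star T^{i+r-2}\hat\psi_{p-i}
=(\phi\circ_j\chi)\circ_{i+r-1}\psi. \qedhere
\end{align*}
\end{proof}

\subsection{Identity, multiplication, and unit}
Define
\begin{equation}\label{elements}
e:=\iota\circ\gve\in\cO(0),\qquad
\one:=e^\sharp\in\cO(1),\qquad
\mm:=\one^\sharp\in\cO(2).
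\end{equation}

\begin{lemma}\label{faces}
For all $\phi\in\cO(p)$, $p\geq0$, one has
\begin{gather}
\phi\circ_i\one=\phi,\qquad \phi\circ_i\mm=\phi\circ T^{i-1}L
\qquad(1\leq i\leq p),\label{inner}\\
\one\circ_1\phi=\phi,\qquad \mm\circ_1\phi=\phi\circ T^pL,\qquad
\mm\circ_2\phi=\phi^\sharp.\label{outer}
\end{gather}
\end{lemma}

\begin{proof}
The second identities in \eqref{centZ} and \eqref{centX} give
$\hat e_P=(\eta\otimes e)\circ\rho_P=\iota_*\eta$. By \eqref{Tsharp} and
\eqref{sharp}, the insertion operator of any $\psi^\sharp$ at $P$ is
$(\hat\psi_P)^\sharp$. Therefore $\hat\one_P=\iota_*\id_{TP}$ and
$\hat\mm_P=\iota_*L$, and \eqref{inner} follows from \eqref{kleisli}.

Next, let $h\colon TP\to A$ be $U$-linear. The naturality of $\sigma$ and of
$\tau$ for $h$ gives
\[
(\iota\circ h)\star\hat\phi_P
=(h\otimes Z)\circ\hat\phi_P
=\phi\circ T^p(h_*\lambda_P),
\qquad
h_*\lambda_P=\big((h\circ\eta)\otimes X\big)\circ\rho_P .
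\]
For $P=X$ and $h=\gve^\sharp$, we have $\iota\circ h=\one$ and
$h_*\lambda_P=(\gve\otimes X)\circ\Delta=\id_X$. For $P=TX$ and
$h=\gve^{\sharp\sharp}$, we have $\iota\circ h=\mm$ and
$h_*\lambda_P=(\gve^\sharp\otimes X)\circ T\Delta=L$ by \eqref{Tsharp}. This
proves the first two identities in \eqref{outer}. Finally, \eqref{Tsharp} and
\eqref{sharp} give
$\mm\circ_2\phi=\one^\sharp\star T\hat\phi_X
=(\one\star\hat\phi_X)^\sharp=\phi^\sharp$.
\end{proof}

\subsection{The composition in terms of elements}\label{explicit}
To see that we have constructed the operations of \cite{FioKow}, it is enough
to evaluate the definitions. For a possibly empty string
$\bu=(u^1,\dots,u^l)$ in $U$, write
$\bu_{(1)}=(u^1_{(1)},\dots,u^l_{(1)})$ and
$\bar\bu_{(2)}=u^1_{(2)}\cdots u^l_{(2)}$. If $f$ is a weighted arrow with
$f(m)=m'\otimes n$, summation understood, then
\[
T^lf(\bu,m)=(\bu_{(1)},m')\otimes\bar\bu_{(2)}n .
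\]
Let $\bu,\bv,\bw$ have lengths $i-1$, $q$, $p-i$, let $x\in X$, and abbreviate
$y=\bar\bw_{(2)}x_{(2)}$ and $z=\psi(\bv_{(1)},y_{[0]})$. With the braidings
written as in \eqref{yd}, we read off successively
\begin{align}
\lambda_{T^{p-i}X}(\bw,x)&=y_{[0]}\otimes(y_{[1]},\bw_{(1)},x_{(1)}),\notag\\
\hat\psi_{p-i}(\bv,\bw,x)
&=\big(z_{(-1)}\bar\bv_{(2)}y_{[1]},\bw_{(1)},x_{(1)}\big)\otimes z_{(0)},\notag\\
(\phi\circ_i\psi)(\bu,\bv,\bw,x)
&=\phi\big(\bu_{(1)},z_{(-1)}\bar\bv_{(2)}y_{[1]},\bw_{(1)},x_{(1)}\big)
\cdot\big(\bar\bu_{(2)}z_{(0)}\big),\label{formula}
\end{align}
where the dot is the product of $Z$. Under $\phi\mapsto\phi^\sharp$,
Eq.~\eqref{formula} is the composition of \cite[\S2.4.2]{FioKow}, and the
elements \eqref{elements} are the unit, identity, and multiplication of
\cite[\S2.7]{FioKow}.

\subsection{The Gerstenhaber algebra}
We can now collect the results.

\begin{theorem}\label{main}
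Over a left bialgebroid $(U,A)$, consider a commuting pair $(X,Z)$ made of a
braided cocommutative comonoid $X\in\mathscr{Z}^r(\umod)$ and a braided
commutative monoid $Z\in\mathscr{Z}^\ell(\umod)$.
\begin{enumerate}
\item With the compositions \eqref{formula}, the quadruple $(\cO,\mm,\one,e)$
is an operad with multiplication.
\item The bar coboundary of $\phi\in\cO(p)$ is
$\delta\phi=(-1)^{p+1}\{\mm,\phi\}$, and $H^\bullet(\cO,\delta)$ is a
Gerstenhaber algebra.
\item If $U_\triangleleft$ and $X$ are projective right $A$-modules, then
$H^\bullet(\cO,\delta)=\Ext^\bullet_U(X,Z)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By Proposition \ref{assoc} and Lemma \ref{faces}, $\cO$ is an operad with
identity $\one$. The maps $\mm$ and $e$ are $U$-linear, so \eqref{sharp} and
Lemma \ref{faces} give
\[
\mm\circ_1\mm=\mm\circ L=\mm^\sharp=\mm\circ_2\mm,
\qquad
\mm\circ_1e=e\circ L=e^\sharp=\mm\circ_2e,
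\]
and $e^\sharp=\one$.

(2) By the definition of the bracket,
\[
(-1)^{p+1}\{\mm,\phi\}
=\mm\circ_2\phi+\sum_{i=1}^p(-1)^i\phi\circ_i\mm+(-1)^{p+1}\mm\circ_1\phi .
\]
By Lemma \ref{faces}, this agrees term by term with \eqref{delta}. The
classical result recalled in \S\ref{operads} now applies.

(3) On the augmented bar complex one has $d\circ\eta+\eta\circ d=\id$, so this
complex is exact. The functor $T$ preserves direct sums and $TA\simeq U$.
Hence $T$ sends projective right $A$-modules to projective $U$-modules, and
these are again $A$-projective because $U_\triangleleft$ is. By induction, all
$T^{n+1}X$ are projective over $U$.
\end{proof}

\begin{rem}
The comodules $T^nX$ and the colinear arrows of weight $Z$ form a category
under $\star$, as colinearity is preserved by $\diamond$ (by the hexagon) and
by $h_*$ (by naturality). The functor $T$ acts on this category, and
Corollary \ref{natural} says that $\hat\psi$ is a natural transformation
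$T^q\to T$. By Lemma \ref{hatcomp}, the map $\psi\mapsto\hat\psi$ respects
compositions, and it is injective since $\psi=\one\star\hat\psi_X$. Thus $\cO$
is a suboperad of the endomorphism operad $\mathrm{Nat}(T^\bullet,T)$.
\end{rem}

\section{Examples}

\subsection{Hochschild cochains}
Let $U=\Ae$ and $X=Z=A$. Then $TM\simeq A\otimes_kM$ and
$\cO(n)\simeq\Hom_k(A^{\otimes_kn},A)$. A comodule is just a right $A$-module,
and $\hat\psi_P=\psi\otimes_kP$. So \eqref{comp} is the substitution of $\psi$
into the $i$-th argument of $\phi$, as in \cite{Ger}.

\subsection{A nonprojective comonoid}\label{nonproj}
Let $U=A=k=\mathbb{Z}$, with all braidings given by the flip. Take
$Z=\mathbb{Z}$ and $X=\mathbb{Z}g\oplus(\mathbb{Z}/2)x$, where
\[
\Delta g=g\otimes g,\quad \Delta x=g\otimes x+x\otimes g,\quad
\gve(g)=1,\quad \gve(x)=0 .
\]
The hypotheses of Theorem \ref{main} hold and $U_\triangleleft$ is free. Here
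$T$ is the identity functor and $\delta$ is alternately zero and the identity,
so $H^1(\cO,\delta)=0$. On the other hand, $\Ext^1_U(X,Z)=\mathbb{Z}/2$. The
projectivity of $U_\triangleleft$ alone therefore does not suffice in part (3).

\appendix

\section{Background on bialgebroids, weak centres, and operads}\label{app}

\subsection{Modules over a left bialgebroid}
A left bialgebroid $(U,A)$ consists of two $k$-algebras, algebra maps
$s\colon A\to U$ and $t\colon\Aop\to U$ with commuting images, a coproduct
$u\mapsto u_{(1)}\otimes u_{(2)}$, and a counit; see \cite{Tak, Sch}. A left
$U$-module $N$ is an $A$-bimodule by $anb=s(a)t(b)n$, and $U_\triangleleft$
denotes the right $A$-module obtained in this way from $N=U$. We use the
axioms only in the following form: with the action
$u(n\otimes n')=u_{(1)}n\otimes u_{(2)}n'$, the category $\umod$ is monoidal
with unit $A$, and the forgetful functor to $A$-bimodules is strict monoidal.

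\subsection{Weak centres and commuting pairs}
An object $Z$ of the {\em left weak centre} $\mathscr{Z}^\ell(\umod)$, resp.\
$X$ of the {\em right weak centre} $\mathscr{Z}^r(\umod)$, is a $U$-module with
$U$-linear maps $\sigma_N\colon Z\otimes N\to N\otimes Z$, resp.\
$\tau_N\colon N\otimes X\to X\otimes N$, that are natural in $N\in\umod$ and
satisfy
\begin{align}
\sigma_{N\otimes N'}&=(N\otimes\sigma_{N'})\circ(\sigma_N\otimes N'),
&\sigma_A&=\id_Z,\label{hexs}\\
\tau_{N\otimes N'}&=(\tau_N\otimes N')\circ(N\otimes\tau_{N'}),
&\tau_A&=\id_X.\label{hext}
\end{align}
A monoid $(Z,\mu,\iota)$, resp.\ comonoid $(X,\Delta,\gve)$, in these centres
is a monoid, resp.\ comonoid, in $\umod$ for which moreover
\begin{gather}
\begin{aligned}
\sigma_N\circ(\mu\otimes N)
&=(N\otimes\mu)\circ(\sigma_N\otimes Z)\circ(Z\otimes\sigma_N),\\
\sigma_N\circ(\iota\otimes N)&=N\otimes\iota,
\end{aligned}\label{centZ}\\[3pt]
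\begin{aligned}
(\Delta\otimes N)\circ\tau_N
&=(X\otimes\tau_N)\circ(\tau_N\otimes X)\circ(N\otimes\Delta),\\
(\gve\otimes N)\circ\tau_N&=N\otimes\gve.
\end{aligned}\label{centX}
\end{gather}
That $Z$ is {\em braided commutative}, that $X$ is {\em braided
cocommutative}, and that $(X,Z)$ is a {\em commuting pair} mean, in this
order,
\begin{equation}\label{comm}
\mu\circ\sigma_Z=\mu,\qquad \tau_X\circ\Delta=\Delta,\qquad \sigma_X=\tau_Z .
\end{equation}
The weak centres can also be described by Yetter-Drinfel'd modules
\cite[Prop.~4.4]{Sch}. In terms of the corresponding coactions,
\begin{equation}\label{yd}
\sigma_N(z\otimes n)=z_{(-1)}n\otimes z_{(0)},\qquad
\tau_N(n\otimes x)=x_{[0]}\otimes x_{[1]}n .
\end{equation}
This notation is needed only for the comparison in \S\ref{explicit}.

\subsection{Operads with multiplication}\label{operads}
A (nonsymmetric) {\em operad} consists of $k$-modules $\cO(n)$, $n\geq0$,
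bilinear maps $\circ_i\colon\cO(p)\times\cO(q)\to\cO(p+q-1)$ for
$1\leq i\leq p$, and an element $\one\in\cO(1)$ with
$\phi\circ_i\one=\phi=\one\circ_1\phi$, such that
\begin{align}
(\phi\circ_i\psi)\circ_{i+j-1}\chi&=\phi\circ_i(\psi\circ_j\chi),
&&1\leq i\leq p,\ 1\leq j\leq q,\label{nested}\\
(\phi\circ_i\psi)\circ_j\chi&=(\phi\circ_j\chi)\circ_{i+r-1}\psi,
&&1\leq j<i\leq p,\label{parallel}
\end{align}
for $\phi,\psi,\chi$ of degrees $p,q,r$. The third law that is often listed is
\eqref{parallel} read from right to left. An {\em operad with multiplication}
has in addition elements $\mm\in\cO(2)$ and $e\in\cO(0)$ with
$\mm\circ_1\mm=\mm\circ_2\mm$ and $\mm\circ_1e=\one=\mm\circ_2e$. In this
situation, put
\begin{gather*}
\phi\cup\psi:=(\mm\circ_2\psi)\circ_1\phi,\qquad
\phi\mathbin{\bar\circ}\psi:=\sum_{i=1}^p(-1)^{(i-1)(q-1)}\phi\circ_i\psi,\\
\{\phi,\psi\}:=\phi\mathbin{\bar\circ}\psi
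-(-1)^{(p-1)(q-1)}\psi\mathbin{\bar\circ}\phi .
\end{gather*}
Then $\phi\mapsto(-1)^{p+1}\{\mm,\phi\}$ is a differential, and $\cup$ and
$\{-,-\}$ induce a Gerstenhaber algebra structure on its cohomology
\cite{GerSch, GerVor}; see also \cite{Men}.

\end{document}
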